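\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\iB}{\mathcal{B}}
\newcommand{\iC}{\mathcal{C}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\iO}{\mathcal{O}}
\newcommand{\iS}{\mathcal{S}}
\newcommand{\iU}{\mathcal{U}}
\newcommand{\iV}{\mathcal{V}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\bS}{\boldsymbol{\Sigma}^0}
\newcommand{\bP}{\boldsymbol{\Pi}^0}
\newcommand{\bD}{\boldsymbol{\Delta}^0}
\DeclareMathOperator{\rk}{rk}
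\DeclareMathOperator{\solc}{sc}

\begin{document}

\title{Ranks on the Baire class $\xi$ functions via graded covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 26A21; Secondary 03E15, 54H05.}
\keywords{Baire class $\xi$ functions, ordinal ranks, natural sum.}

\begin{abstract}
Elekes, Kiss and Vidny\'anszky extended the separation, oscillation and
convergence ranks of Kechris and Louveau to the Baire class $\xi$ functions on
Polish spaces, and thereby answered a question of Elekes and Laczkovich. We give
a short proof of their theorem, using countable covers whose members are labelled
by ordinals. Essential linearity and the agreement of the ranks on bounded
functions both follow by intersecting covers and adding their labels. We also
show that the oscillation and convergence ranks are equal on every Polish space,
which answers a question of Leung, Ng and Tang.
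\end{abstract}

\maketitle

\section{Introduction}

Continuous real functions on a Polish space are said to be of \emph{Baire class
$0$}, and the \emph{Baire class $\xi$} functions are the pointwise limits of
sequences taken from the earlier classes. Within one class, complexity is
measured by \emph{ranks}, which take countable ordinals as values. For Baire
class $1$ functions on compact metric spaces, Kechris and Louveau \cite{KL}
developed the theory of the separation rank $\alpha$, the oscillation rank
$\beta$ and the convergence rank $\gamma$.

The study of difference equations led Elekes and Laczkovich to ask for a similar
rank on the higher classes. Write $\iB_\xi(X)$ for the Baire class $\xi$
functions on $X$. For countable ordinals, let $\theta\lesssim\theta'$ mean that
$\theta'\le\om^\zeta$ implies $\theta\le\om^\zeta$ whenever $1\le\zeta<\om_1$,
and let $\theta\approx\theta'$ mean that $\theta\lesssim\theta'\lesssim\theta$.

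\begin{question}[{\cite[Question 6.7]{EL}, as made precise in \cite{EKV}}]
\label{q:EL}
Can one find $\rho:\iB_\xi(\R)\to\om_1$ with the following properties?
\begin{itemize}
\item For each non-empty perfect set $P$, the values of $\rho$ on the functions
vanishing off $P$ are unbounded in $\om_1$.
\item Translating a function does not change its rank.
\item $\rho$ is \emph{essentially linear}: $\rho(cf)\approx\rho(f)$ for $c\ne0$,
and $\rho(f+g)\lesssim\max\{\rho(f),\rho(g)\}$.
\item $\rho(f\chi_F)\lesssim\rho(f)$ whenever $F$ is closed.
\end{itemize}
\end{question}

Elekes, Kiss and Vidny\'anszky \cite{EKV} answered this by constructing ranks
$\alpha^*_\xi$, $\beta^*_\xi$, $\gamma^*_\xi$, which reduce to $\alpha$, $\beta$,
$\gamma$ when $\xi=1$. They proved that the three ranks agree up to $\approx$ on
bounded functions. Later Leung, Ng and Tang \cite{LNT} obtained
$\beta^*_\xi\approx\gamma^*_\xi$ for all functions. On compact spaces even
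$\beta=\gamma$ holds \cite[Theorem 5.5]{LT}, and the following part of
\cite[Question 8.1]{EKV} is recorded as open in \cite[Section 2]{LNT}.

\begin{question}
\label{q:LNT}
Is $\beta=\gamma$ on every Polish space?
\end{question}

We give a short proof of the theorem of \cite{EKV}, in a form that settles
Question \ref{q:LNT} too.

\begin{theorem}
\label{t:main}
Let $X$ be a Polish space and $1\le\xi<\om_1$. Then $\alpha^*_\xi$, $\beta^*_\xi$
and $\gamma^*_\xi$ are well-defined maps $\iB_\xi(X)\to\om_1$. If $\rho$ is any
of them and $f,g,f_n\in\iB_\xi(X)$, then the following hold.
\begin{enumerate}
\item $\alpha^*_\xi(f)\le\beta^*_\xi(f)=\gamma^*_\xi(f)$.
\item $\beta^*_\xi(cf)=\beta^*_\xi(f)$ for $c\neq0$, and
$\beta^*_\xi(f+g)\lesssim\max\{\beta^*_\xi(f),\beta^*_\xi(g)\}$.
\item If $f$ is bounded then $\alpha^*_\xi(f)\approx\beta^*_\xi(f)$.
\item $\rho(f\circ\phi)=\rho(f)$ for every homeomorphism $\phi$ of $X$.
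\item $\rho(f\chi_F)\le1+\rho(f)$ for every $F\in\bP_\xi$, in particular for
closed $F$.
\item If $f_n\to f$ uniformly then $\rho(f)\le\sup_n\rho(f_n)$.
\item For every non-empty perfect $P\subseteq X$ and every $\theta<\om_1$ there
is $A\subseteq P$ with $\chi_A\in\iB_\xi(X)$ and $\rho(\chi_A)>\theta$.
\end{enumerate}
\end{theorem}

In \cite{EKV}, additivity rests on a nested induction over iterated derivatives
(Proposition 3.6 there). The comparison of the ranks (Theorem 3.35 there) passes
through characteristic functions, step functions and a separate theorem on the
behavior of $\gamma$ under uniform limits. The argument of \cite{LNT} depends on
that last theorem as well. We replace all of this by two observations, each
proved in a few lines. First, covers labelled by ordinals can be intersected,
with the labels combined by the natural sum (Lemma \ref{l:meet}). Second, each
term of an optimal approximating sequence has to satisfy only finitely many
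interval constraints, and these can be met simultaneously (Lemma
\ref{l:insert}). Theorem \ref{t:main} is proved from textbook facts alone.

The tools have a history. Labelled covers are a form of Hausdorff's difference
hierarchy. They are close to the tree-indexed families in Selivanov's hierarchies
of partitions \cite{S}, and to the mind-change sequences with which Day, Downey
and Westrick \cite{DDW} describe $\alpha$ on the Cantor space. Combining ordinal
counters by the natural sum is a standard device, and Lemma \ref{l:insert} is a
finite case of Hahn's insertion theorem. Unboundedness is proved by the classical
diagonal argument for the difference hierarchy, as it is in \cite[Theorem
4.3]{EKV}. Other descriptions of the ranks use gauges \cite{LTZ} or, for bounded
functions, transfinite alternating sums \cite{Ki}.

Section \ref{s:pre} lists the facts we need. Section \ref{s:one} introduces
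graded covers and proves $\beta=\gamma$. Section \ref{s:xi} contains the proof of
Theorem \ref{t:main}, and Section \ref{s:con} the application to difference
equations. The results of \cite{EKV} on other candidate ranks and on axiomatic
uniqueness are not treated here.

\section{Preliminaries}
\label{s:pre}

We fix a non-empty Polish space $(X,\tau)$ and an ordinal $1\le\xi<\om_1$. Borel
classes refer to $\tau$ unless another topology is named. We abbreviate
$\iB_\xi(X)$ to $\iB_\xi$ and $\{x:f(x)\le p\}$ to $\{f\le p\}$, and similarly
for other relations. We use the following facts from \cite{K}.

\begin{itemize}
\item[(F1)] A function is in $\iB_\xi$ iff the preimages of open sets are in
$\bS_{\xi+1}$ \cite[24.3, 24.10]{K}.
\item[(F2)] The restriction of a Baire class $1$ function to a non-empty closed
set has a point of continuity \cite[24.15]{K}. Strictly decreasing transfinite
sequences of closed sets are countable \cite[6.9]{K}.
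\item[(F3)] Any countably many $\bS_\xi$ sets are open in some Polish topology
$\tau'$ with $\tau\subseteq\tau'\subseteq\bS_\xi$. This is trivial for $\xi=1$.
For $\xi\ge2$, write the sets as countable unions of $\bD_\xi$ sets and apply
Kuratowski's theorem \cite[22.18]{K}, which makes countably many $\bD_\xi$ sets
clopen in such a topology.
\item[(F4)] There is $W\in\bS_\xi(2^\om\times X)$ such that every $\bS_\xi$
subset of $X$ is a section $W^y$ \cite[22.3]{K}. Every non-empty perfect set
contains a copy of $2^\om$ \cite[6.2]{K}.
\end{itemize}

The \emph{natural sum} $\eta\oplus\nu$ is obtained by adding the coefficients of
equal powers of $\om$ in the Cantor normal forms of $\eta$ and $\nu$. Normal
forms are compared lexicographically, so $\oplus$ is strictly increasing in each
variable, and $\eta,\nu<\om^\zeta$ implies $\eta\oplus\nu<\om^\zeta$.

\section{Ranks on the Baire class $1$ functions}
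\label{s:one}

\subsection{The three ranks}

Let $\iI$ be a non-empty family of subsets of $X$ that is closed under taking
subsets. Its \emph{derivative} acts on closed sets by
\[
D(F)=\{x\in F: U\cap F\notin\iI\text{ for every open }U\ni x\}.
\]
Put $D^0=X$ and $D^{\eta+1}=D(D^\eta)$, and take intersections at limit stages.
Let $\rk\iI$ be the least $\eta<\om_1$ with $D^\eta=\emptyset$, or $\om_1$ if
there is none. We need three kinds of families (with $\sup\emptyset=0$):
\begin{align*}
\iS(f,p,q)&=\{S: S\cap\{f\le p\}=\emptyset\text{ or }S\cap\{f\ge q\}=\emptyset\},\\
\iO(f,\eps)&=\Big\{S:\sup_{x,y\in S}|f(x)-f(y)|<\eps\Big\},\\
\iC((f_n),\eps)&=\Big\{S:\sup_{x\in S,\ m,n\ge N}|f_m(x)-f_n(x)|<\eps
\text{ for some }N\Big\}.
\end{align*}
The first has derivative
$\overline{F\cap\{f\le p\}}\cap\overline{F\cap\{f\ge q\}}$. The other two
derivatives keep the points at which $f$, respectively $(f_n)$, has oscillation
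at least $\eps$ relative to $F$. So the following are the ranks of \cite{KL,EKV}.

\begin{definition}
For $f\in\iB_1$ let
\begin{gather*}
\alpha(f)=\sup_{p<q,\ p,q\in\Q}\rk\iS(f,p,q),\qquad
\beta(f)=\sup_{\eps>0}\rk\iO(f,\eps),\\
\gamma(f)=\min_{(f_n)}\ \sup_{\eps>0}\rk\iC((f_n),\eps),
\end{gather*}
where $(f_n)$ ranges over the sequences of continuous functions converging
pointwise to $f$.
\end{definition}

\subsection{Graded covers}

\begin{definition}
A \emph{graded cover of length $\theta<\om_1$} is a countable set $\iU$ of pairs
$(U,\eta)$ with $U\subseteq X$ and $\eta<\theta$, such that the sets $U$ cover
$X$. We call $U$ a \emph{member of grade $\eta$}. The \emph{height} $h(x)$ of a
point is the least grade of a member containing it. The \emph{cell} of $(U,\eta)$
is
\[
U\cap\{h=\eta\}=U\cap\{h\ge\eta\}.
\]
If all cells belong to $\iI$, we call $\iU$ an \emph{$\iI$-cover}. We say that
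$\iU$ is open, or $\bS_\xi$, if all its members are.
\end{definition}

The cells cover $X$, and they are defined without reference to a topology. We may
\emph{subdivide} a member $U$, replacing it by countably many sets of the same
grade whose union is $U$. This leaves $h$ unchanged, so the new cells are the
traces of these sets on the old cell.

\begin{lemma}
\label{l:dict}
For $\theta<\om_1$, we have $\rk\iI\le\theta$ iff there is an open $\iI$-cover of
length $\theta$.
\end{lemma}

\begin{proof}
Suppose that $D^\theta=\emptyset$. Take all pairs $(U,\eta)$ such that $U$ is in
a fixed countable base, $\eta<\theta$ and $U\cap D^\eta\in\iI$. Each point $x$
lies in $D^\eta\setminus D^{\eta+1}$ for some $\eta<\theta$, and hence in a
member of grade $\eta$. So this is a graded cover, and $x\in D^{h(x)}$ for every
$x$. Therefore the cell of $(U,\eta)$ is contained in $U\cap D^\eta\in\iI$.

Conversely, given an open $\iI$-cover of length $\theta$, we show by induction
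that $D^\eta\subseteq\{h\ge\eta\}$; for $\eta=\theta$ this gives
$D^\theta=\emptyset$. Only the successor step needs an argument. If
$x\in D^\eta$ has height $\eta$, take a member $U\ni x$ of grade $\eta$. Then
$U\cap D^\eta$ lies in the cell of $(U,\eta)$, so it belongs to $\iI$, and
$x\notin D^{\eta+1}$.
\end{proof}

In particular, enlarging $\iI$ cannot increase its rank. Thus it suffices to use
rational $\eps$ in the definitions of $\beta$ and $\gamma$.

\subsection{The oscillation rank equals the convergence rank}

\begin{lemma}
\label{l:insert}
Let $K_0,\dots,K_n\subseteq X$ be non-empty closed sets, and let $f:X\to\R$ be
bounded on each of them. Put $a_i=\inf f(K_i)$ and $b_i=\sup f(K_i)$. Then there
is a continuous $g:X\to\R$ with $g(K_i)\subseteq[a_i,b_i]$ for all $i\le n$.
\end{lemma}

\begin{proof}
For all $i,j\le n$ there is a continuous $g_{ij}$ with $g_{ij}\ge a_i$ on $K_i$
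and $g_{ij}\le b_j$ on $K_j$. Indeed, if $a_i\le b_j$ then the constant $a_i$
works. Otherwise $K_i$ and $K_j$ are disjoint and Urysohn's lemma applies. Now
take $g=\max_i\min_j g_{ij}$.
\end{proof}

\begin{theorem}
\label{t:one}
If $f\in\iB_1$ then $\alpha(f)\le\beta(f)=\gamma(f)<\om_1$.
\end{theorem}

\begin{proof}
We begin with the easy assertions, whose proofs are those of \cite{KL}. By (F2),
the derivative of $\iO(f,\eps)$ strictly shrinks every non-empty closed set, and
so $\beta(f)<\om_1$. Since $\iO(f,q-p)\subseteq\iS(f,p,q)$, we have
$\alpha(f)\le\beta(f)$.

Next let $f_n\to f$ with $f_n$ continuous, and consider an open
$\iC((f_n),\eps)$-cover. For each member $U$ choose $N$ with $|f_N-f|\le\eps$ on
its cell. Subdivide $U$ into the sets $U\cap f_N^{-1}(J)$, where $J$ runs over
the rational open intervals shorter than $\eps$. The result is an open
$\iO(f,3\eps)$-cover of the same length. Hence $\beta(f)\le\gamma(f)$.

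It remains to prove $\gamma(f)\le\beta(f)$. For each rational $\eps>0$ take an
open $\iO(f,\eps)$-cover $\iU_\eps$ of length $\beta(f)$. Subdivide each member
$U$ into open sets whose closures lie in $U$. The sets $\{h\ge\eta\}$ are closed,
so the closure of each new cell lies in an old cell. We may therefore assume that
the \emph{closures} of the cells of $\iU_\eps$ belong to $\iO(f,\eps)$.

List the closures of the non-empty cells of all the covers $\iU_\eps$ as
$K_0,K_1,\dots$, and let $f_n$ be given by Lemma \ref{l:insert} for
$K_0,\dots,K_n$. If $K_i$ comes from $\iU_\eps$, then $b_i-a_i<\eps$ and
\[
f(x),\ f_i(x),\ f_{i+1}(x),\ \ldots\in[a_i,b_i]\qquad\text{for all }x\in K_i.
\]
The cells of each $\iU_\eps$ cover $X$, so $f_n\to f$ pointwise. Moreover,
$\iU_\eps$ is a $\iC((f_n),\eps)$-cover. By Lemma \ref{l:dict},
$\gamma(f)\le\beta(f)$.
\end{proof}

\section{Ranks on the Baire class $\xi$ functions}
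\label{s:xi}

\subsection{Description by covers}

\begin{definition}[\cite{EKV}]
For $f\in\iB_\xi$ let $T_{f,\xi}$ consist of the Polish topologies $\tau'$ with
$\tau\subseteq\tau'\subseteq\bS_\xi$ in which $f$ is of Baire class $1$. For
$\rho\in\{\alpha,\beta,\gamma\}$ put
\[
\rho^*_\xi(f)=\min_{\tau'\in T_{f,\xi}}\rho_{\tau'}(f),
\]
where $\rho_{\tau'}$ is computed in $(X,\tau')$.
\end{definition}

The next proposition contains Theorem \ref{t:main}(1). After it we never change
the topology again, and we need not treat $\gamma^*_\xi$ separately.

\begin{proposition}
\label{p:char}
Let $f\in\iB_\xi$. Then $T_{f,\xi}\ne\emptyset$ and
$\alpha^*_\xi(f)\le\beta^*_\xi(f)=\gamma^*_\xi(f)<\om_1$. Moreover, for every
$\theta<\om_1$,
\begin{itemize}
\item[(a)] $\alpha^*_\xi(f)\le\theta$ iff for all rationals $p<q$ there is a
$\bS_\xi$ $\iS(f,p,q)$-cover of length $\theta$;
\item[(b)] $\beta^*_\xi(f)\le\theta$ iff for all $\eps>0$ there is a $\bS_\xi$
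$\iO(f,\eps)$-cover of length $\theta$.
\end{itemize}
\end{proposition}

\begin{proof}
By (F1), the preimage under $f$ of each rational open interval is a countable
union of $\bP_\xi$ sets. By (F3) we can make all these $\bP_\xi$ sets closed,
while making any prescribed countable family of $\bS_\xi$ sets open. By (F1)
again, the resulting topology belongs to $T_{f,\xi}$. So $T_{f,\xi}\ne\emptyset$,
and the relations between the ranks follow from Theorem \ref{t:one}.

For the forward implications in (a) and (b), apply Lemma \ref{l:dict} in a
topology attaining the minimum. For the converses, choose $\tau'\in T_{f,\xi}$
containing all members of the given covers (with $\eps$ rational), and apply
Lemma \ref{l:dict} in $\tau'$.
\end{proof}

For the rest of this section, \emph{cover} means $\bS_\xi$ graded cover, and
Proposition \ref{p:char} is used without further mention.

\subsection{Properties of the ranks}

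\begin{lemma}
\label{l:meet}
Finitely many covers of length $\om^\zeta$ have a \emph{common refinement} of
length $\om^\zeta$, that is, a cover each of whose cells lies in a cell of each
of the given covers.
\end{lemma}

\begin{proof}
It is enough to treat two covers $\iU$ and $\iV$. The pairs
\[
(U\cap V,\ \eta\oplus\nu),\qquad (U,\eta)\in\iU,\quad (V,\nu)\in\iV,
\]
form a cover of length $\om^\zeta$. Let $x$ be in the cell of such a pair. If $x$
belonged to a member $U'$ of $\iU$ of grade $\eta'<\eta$, then it would belong to
$U'\cap V$, which has grade $\eta'\oplus\nu<\eta\oplus\nu$. This is impossible,
so $x$ is in the cell of $(U,\eta)$. By symmetry it is in the cell of $(V,\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(2)--(6)]
(2) The first assertion holds because $\iO(cf,|c|\eps)=\iO(f,\eps)$. For the
second, let $\beta^*_\xi(f),\beta^*_\xi(g)\le\om^\zeta$. A common refinement of
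an $\iO(f,\eps/2)$-cover and an $\iO(g,\eps/2)$-cover is an
$\iO(f+g,\eps)$-cover. So $\beta^*_\xi(f+g)\le\om^\zeta$ by Lemma \ref{l:meet}.

(3) Let $|f|\le M$ and $\alpha^*_\xi(f)\le\om^\zeta$, and fix a rational
$\delta>0$. For each of the finitely many integers $k$ with $|k\delta|\le M$,
take an $\iS(f,k\delta,(k+1)\delta)$-cover of length $\om^\zeta$. Form a common
refinement by Lemma \ref{l:meet}. If $f(y)-f(x)\ge2\delta$, then
$f(x)\le k\delta<(k+1)\delta\le f(y)$ for one of these $k$, so no cell contains
both $x$ and $y$. The refinement is thus an $\iO(f,3\delta)$-cover, and
$\beta^*_\xi(f)\le\om^\zeta$. The other direction is (1).

(4) Replacing each member $U$ by $\phi^{-1}(U)$ turns covers for $f$ into covers
for $f\circ\phi$, and this can be reversed.

(5) The function $f\chi_F$ is in $\iB_\xi$, being a product of two such
functions. Given a cover of length $\theta$ for $f$, change each grade $\eta$ to
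$1+\eta$ and add the pair $(X\setminus F,0)$. The new cover has length
$1+\theta$. Its cells are $X\setminus F$, where $f\chi_F$ is constant, and the
traces of the old cells on $F$, where $f\chi_F=f$.

(6) If $|f-f_n|\le\eps/3$, then $\iO(f_n,\eps/3)\subseteq\iO(f,\eps)$. If
$|f-f_n|\le\delta=(q-p)/3$, then
$\iS(f_n,p+\delta,q-\delta)\subseteq\iS(f,p,q)$. So each cover required for $f$
is supplied by some $f_n$.
\end{proof}

\subsection{Unboundedness}

\begin{proof}[Proof of Theorem \ref{t:main}(7)]
By (1) it suffices to consider $\alpha^*_\xi$, and we may assume $\theta\ge1$.
Well-order $\Lambda=\theta\times\{0,1\}$ lexicographically. By (F4), choose a
compact set $C\subseteq P$, a homeomorphism $x\mapsto(x_s)_{s\in\Lambda}$ of $C$
onto $(2^\om)^\Lambda$, and a universal set $W$. The sets
\[
V_s=\{x\in C:(x_s,x)\in W\}\qquad(s\in\Lambda)
\]
are $\bS_\xi$ in $C$. Let
\[
A=\bigcup_{\eta<\theta}\Big(V_{(\eta,0)}\setminus\bigcup_{t<(\eta,0)}V_t\Big).
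\]
The sets $V_s\setminus\bigcup_{t<s}V_t$, together with
$C\setminus\bigcup_sV_s$ and $X\setminus C$, form a countable partition of $X$
into $\bS_{\xi+1}$ sets. Both $A$ and its complement are unions of pieces of this
partition, so $\chi_A\in\iB_\xi$.

Suppose that $\alpha^*_\xi(\chi_A)\le\theta$. Taking $p=0$ and $q=1$, we obtain a
cover of length $\theta$ such that $\chi_A$ is constant on each cell. Let
$U_{(\eta,i)}\in\bS_\xi$ be the union of the members of grade $\eta$ on whose
cells $\chi_A$ is identically $i$. Choose $x\in C$ such that $W^{x_s}=U_s$ for
every $s\in\Lambda$. Then
\[
x\in V_s\iff x\in U_s\qquad(s\in\Lambda).
\]
The least $s$ with $x\in U_s$ has the form $(h(x),i)$. Hence $x$ lies in a cell
on which $\chi_A=i$. But $(h(x),i)$ is also the least $s$ with $x\in V_s$, so
$\chi_A(x)=1-i$ by the definition of $A$. This contradiction completes the proof
of Theorem \ref{t:main}.
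\end{proof}

\begin{remark}
The proof did not need the auxiliary rank $\alpha_\xi$ of \cite{EKV}, but covers
also give the comparison $\alpha^*_\xi\le\alpha_\xi\le2\alpha^*_\xi$ of
\cite[Theorem 5.17]{EKV}. That rank is the supremum, over rationals $p<q$, of the
least $\lambda$ for which there is a continuous decreasing sequence of $\bP_\xi$
sets, from $F_0=X$ to $F_\lambda=\emptyset$, such that
$\bigcup_{\eta\text{ even}}(F_\eta\setminus F_{\eta+1})$ contains $\{f\le p\}$
and misses $\{f\ge q\}$. Such a sequence yields the $\iS(f,p,q)$-cover
$\{(X\setminus F_{\eta+1},\eta):\eta<\lambda\}$, whose cells are the differences
$F_\eta\setminus F_{\eta+1}$. Conversely, an $\iS(f,p,q)$-cover of length
$\theta$ yields such a sequence with $\lambda=2\theta$: put
$F_{2\eta}=\{h\ge\eta\}$, and obtain $F_{2\eta+1}$ from it by removing the
members of grade $\eta$ whose cells miss $\{f\ge q\}$.
\end{remark}

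\section{Conclusion}
\label{s:con}

Theorem \ref{t:one} answers Question \ref{q:LNT} affirmatively. Since
$1+\theta\lesssim\theta$, parts (7), (4), (2) and (5) of Theorem \ref{t:main}
give the four properties in Question \ref{q:EL}, in that order.

\begin{corollary}
For every $1\le\xi<\om_1$, the rank $\beta^*_\xi=\gamma^*_\xi$ has all the
properties required in Question \ref{q:EL}.
\end{corollary}

We finish with the application that motivated that question. A \emph{difference
equation} for an unknown $f:\R\to\R$ has the form
$\sum_{i=1}^na_if(x+b_i)=g(x)$. The \emph{solvability cardinal}
$\solc(\mathcal F)$ is the least $\kappa$ such that a system of difference
equations is solvable in $\mathcal F$ as soon as all its subsystems of size less
than $\kappa$ are. It is always at most $(2^\om)^+$ \cite[Section 1]{EL}. The
following corollary is from \cite{EKV}. Its proof is the construction of
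\cite[Theorem 6.2]{EL}, which we include for completeness.

\begin{corollary}
If $2\le\xi<\om_1$ then $\solc(\iB_\xi(\R))\ge\om_2$. Equality holds under the
Continuum Hypothesis.
\end{corollary}

\begin{proof}
By a theorem of von Neumann, there is a Cantor set in $\R$ that is linearly
independent over $\Q$ (see \cite[Lemma 6.1]{EL}). Inside it choose pairwise
disjoint Cantor sets $P_\eta$ and distinct points $p_\eta\notin\bigcup_\nu P_\nu$,
for $\eta<\om_1$. Let $G_\eta$ be the group generated by $\{p_\nu:\nu<\eta\}$. By
independence, the closed sets $P_\eta+t$, where $\eta<\om_1$ and
$t\in G_{\om_1}$, are pairwise disjoint.

Choose $A_\eta\subseteq P_\eta$ with $\chi_{A_\eta}\in\iB_\xi$ and
$\beta^*_\xi(\chi_{A_\eta})>\eta$, and put
$f_\eta=\sum_{\nu\le\eta}\chi_{A_\nu+G_\nu}$. This is the characteristic function
of a $\bS_{\xi+1}$ set. The complement of that set is the union of a $G_\delta$
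set and countably many translates of the sets $P_\nu\setminus A_\nu$. As
$\xi\ge2$, it follows that $f_\eta\in\iB_\xi$. Consider the system
\[
f(x)-f(x+p_\eta)=f_\eta(x)-f_\eta(x+p_\eta)\qquad(\eta<\om_1).
\]
For $\eta\le\mu$ the function $f_\mu-f_\eta$ has period $p_\eta$. So every
countable subsystem is solved by some $f_\mu$. On $P_\eta$, the right-hand side
of the $\eta$th equation equals $\chi_{A_\eta}$. Hence a solution $f\in\iB_\xi$
of the whole system would satisfy
\[
\chi_{A_\eta}=\big(f-f(\cdot+p_\eta)\big)\chi_{P_\eta},
\]
and Theorem \ref{t:main} would give
$\eta<\beta^*_\xi(\chi_{A_\eta})\lesssim\beta^*_\xi(f)$ for all $\eta<\om_1$.
This is impossible.
\end{proof}

\end{document}
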